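\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\n}{{(n)}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\cip}{\stackrel{\p}{\to}}

\begin{document}

\title[Reordering without exchangeability]{Recovering the Brownian part of a semimartingale by reordering: sharp rates without exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez C\'azares and Ivanovs recovered the Brownian part of a L\'evy process by reordering normal increments, and asked what could replace exchangeability in their theorem. We answer this for It\^o semimartingales with constant volatility, whose jumps may depend on the Brownian motion. The error splits into an explicit bias and a martingale of clipped jumps. For jumps of activity $p<2$ with a symmetric compensator that is $p/4$-H\"older in time, the bias vanishes and the rate is $(\log n/n)^{(2-p)/4}$. Asymmetric jumps of activity $p/2$ may be added. Neither threshold can be relaxed for any procedure. For stable-like jumps we find the limit laws, and show that the L\'evy rate persists exactly when the intensities are symmetric or constant.
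\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a standard Brownian motion in a filtration $(\F_t)$, and suppose that
\[
X_t=Y_t+\sigma W_t,\qquad t\in[0,1],
\]
is observed at the times $i/n$. Here $\sigma>0$ is a constant and $Y$ has no continuous martingale part. The aim is to recover the bridge $W^\circ$, where $f^\circ_t=f_t-tf_1$. We write $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$, denote the supremum norm by $\|\cdot\|$, and put
\[
a_n=\sqrt{\log n/n}.
\]

\subsection{The reordering procedure}
Let $Z'_{(1)}<\cdots<Z'_{(n)}$ be an ordered standard normal sample, and let $R_i$ be the rank of $\Delta_i^nX$, with ties broken arbitrarily. The approximation of Gonz\'alez C\'azares and Ivanovs~\cite{GI} and its error are
\[
W^\n_t=n^{-1/2}\sum_{i\le nt}Z'_{(R_i)},\qquad E^\n=(W^\n-W)^\circ .
\]
No tuning parameter is involved. Ranks are unaffected by scaling, so we take $\sigma=1$ from now on.

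For a L\'evy process $Y$ with Blumenthal--Getoor index $\beta^*$, the main theorem of~\cite{GI} gives
\begin{equation}\label{eq:GI}
n^{(2-p)/4}\|E^\n\|\cip0,\qquad p\in(\beta^*,2]\cup\{2\}.
\end{equation}
Borovkov~\cite{Bor} showed that normal quantiles may be used in place of the $Z'_{(j)}$, and the reordering is studied as a coupling in~\cite{FGI}. The proofs in~\cite{GI,Bor} rest on exchangeability of the increments. Other models are treated in~\cite{GI} when they are absolutely continuous with respect to a L\'evy model, or when $Y$ is piecewise constant and independent of~$W$. This leaves out even $Y=\int H\,\D\Lambda$ with a stable process $\Lambda$ and a non-constant~$|H|$. In \cite[\S2.2.2]{GI} the authors ask for a structural assumption that could replace exchangeability, and observe that the reordering obstructs martingale arguments.

Outside the L\'evy setting the continuous part is usually recovered with a threshold filter, see~\cite{JP}. In particular, Gloter, Loukianova and Mai~\cite{GLM} obtain rates for such a filter in equations driven by jumps of finite variation.

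\subsection{Beyond exchangeability}
We give an expansion of $E^\n$ for It\^o semimartingales that needs neither exchangeability nor independence of $Y$ and $W$ (Theorem~\ref{thm:main}). For $\beta^*<2$ it contains~\eqref{eq:GI}, sharpened to the rate $a_n^{1-p/2}$. It extends this rate to symmetric jumps with a random, time-dependent compensator. Theorem~\ref{thm:lower} shows that the exponents in our conditions are the best possible for any procedure. Theorem~\ref{thm:stable} gives the limit laws for stable-like jumps. It shows that the logarithm in the rate is needed, and that a martingale assumption is not enough: the error may then diverge.

The mechanism is as follows. Reordering acts almost as a monotone map applied to the scaled increments. This map is close to the identity up to a level of order $\sqrt{\log n}$, and it sends most of the larger increments to about that level. So the procedure clips the jumps at a threshold which it finds by itself. The compensated clipped jumps form a small martingale. Their compensator is much larger, but it disappears from the bridge if it is linear in time, and it is zero under symmetry. The main difficulty is that the map depends on the whole sample.

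\section{The main results: expansion, optimal rates and limit laws}
Let $\chi_r(y)=(y\wedge r)\vee(-r)$. By a \emph{generator} we mean an operator on $C_b^2(\R)$ of the form
\[
\cL f(x)=bf'(x)+\int\big(f(x+y)-f(x)-f'(x)\chi_1(y)\big)\Pi(\D y),
\]
where $\Pi$ is a L\'evy measure. It is \emph{symmetric} if $b=0$ and $\Pi$ is symmetric. Unless stated otherwise, $Y$ is a semimartingale with $Y_0=0$ and characteristics $(b_t\D t,0,\Pi_t(\D y)\D t)$ relative to $\chi_1$. The generator given by $(b_t,\Pi_t)$ is denoted by $\cL_t$.

For a linear operator $\cK$, let $\|\cK\|_p$ be the least constant such that
\[
\|\cK f\|\le\|\cK\|_p\,r^{-p}\big(\|f\|+r^2\|f''\|\big),\qquad f\in C_b^2,\quad r\in(0,1].
\]
Note that $r\|f'\|\le\|f\|+r^2\|f''\|$. By Taylor's formula, a generator has $\|\cL\|_p<\infty$ under the condition of Pruitt's type~\cite{Pru}
\[
\int(y^2\wedge r^2)\Pi(\D y)+r\Big|b+\int(\chi_r-\chi_1)\D\Pi\Big|=\Oh(r^{2-p}),\qquad r\downarrow0.
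\]
This holds for every $p\in(\beta^*,2)$, once the linear drift is removed if $p<1$.

Fix $K\ge1$ and $0<q\le p<2$ with $q<1$, and put $\theta=(p-q)/2$. We assume that there is a measurable adapted family of generators $\cL'_t$, the \emph{principal part}, such that
\begin{equation}\label{eq:A}\tag{A}
\|\cL'_t\|_p\le K,\qquad \|\cL_t-\cL'_t\|_q\le K,\qquad
\e\|\cL'_t-\cL'_s\|_p\le K|t-s|^{\theta},\qquad s,t\in[0,1].
\end{equation}
The middle bound is needed only for almost every $t$. No regularity in time is asked of $\cL_t-\cL'_t$.

\subsection{Expansion and rate}
Let $\gamma$ be the standard normal law, with density $\varphi$ and distribution function $\Phi=1-\ov\Phi$. Let $\mu_i$ be the convolution of $\gamma$ with the law of $\sqrt n\,Y'_{1/n}$, where $Y'$ is a L\'evy process with generator $\cL'_{(i-1)/n}$. Thus $\mu_i$ is an $\F_{(i-1)/n}$-measurable random law. The \emph{bias} is
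\begin{equation}\label{eq:bias}
B^\n_t=n^{-1/2}\sum_{i\le nt}\mu_i(\Phi^{-1}\circ F),\qquad F(x)=\frac1n\sum_{i\le n}\mu_i(-\infty,x].
\end{equation}
With $\mathcal N$ the jump measure of $Y$, the compensated sum of clipped jumps is
\[
J^\n_t=\int_0^{\lfloor nt\rfloor/n}\!\!\int\chi_{r_n}(y)\big(\mathcal N(\D s,\D y)-\Pi_s(\D y)\D s\big),\qquad r_n=\sqrt{2-p}\;a_n .
\]

\begin{theorem}\label{thm:main}
Under~\eqref{eq:A} we have $\|J^\n\|=\Oh_\p(a_n^{1-p/2})$ and
\begin{equation}\label{eq:exp}
\big\|E^\n-B^\n-(J^\n)^\circ\big\|=\Oh_\p\big(n^{-(2-p)/4}+a_n^{1-q}\big).
\end{equation}
If all $\cL'_t$ are symmetric, or if $\cL'_t$ does not depend on $t$, then $B^\n=0$ and
\begin{equation}\label{eq:rate}
\|E^\n\|=\Oh_\p\big(a_n^{1-p/2}+a_n^{1-q}\big).
\end{equation}
These bounds are uniform over the models with given $p,q,K$.
\end{theorem}

The choice $q=p/2$ corresponds to $\theta=p/4$ and gives the rate $(\log n/n)^{(2-p)/4}$. A linear drift does not affect the ranks. Hence, for a L\'evy process with $\beta^*<2$, we obtain~\eqref{eq:GI} by applying the theorem with a slightly smaller $p$. The choice $\cL'_t=0$ and $p=q<1$ gives the rate $a_n^{1-q}$ for jumps of activity $q$, with no symmetry, independence or regularity assumption.

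\begin{example}
Let $Y=\int H\,\D\Lambda$, where $\Lambda$ is a symmetric pure-jump $(\F_t)$-L\'evy process whose L\'evy measure has tail $\Oh(x^{-p})$ at zero. Let $H$ be bounded and predictable, with $\e|H_t-H_s|=\Oh(|t-s|^{1/2})$. For instance, $H_t=h(W_t)$ with $h$ bounded and Lipschitz is allowed. Then the rate is $a_n^{1-p/2}$.

To see this, let $\cL'_t$ come from the jumps of $\Lambda$ in $[-1,1]$, so that $\cL_t-\cL'_t$ is uniformly bounded in supremum norm. Suppose $\|f\|+r^2\|f''\|\le1$. If $H$ changes by $d$, then $f(x+Hy)+f(x-Hy)$ changes by at most a constant times
\[
\min\{1,\,d|y|/r,\,dy^2/r^2\}=\Oh\big(d^{p/2}\min\{|y/r|^{p/2},|y/r|^2\}\big).
\]
Integration gives $\|\cL'_t-\cL'_s\|_p=\Oh(|H_t-H_s|^{p/2})$, so \eqref{eq:A} holds with $q=p/2$.
\end{example}

\subsection{Optimality}
Below, the infimum is over all, possibly randomised, estimators $\hat W$ based on $(X_{i/n})_{i\le n}$.

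\begin{theorem}\label{thm:lower}
In each of the following cases there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat W}\ \sup_{\p\in\mathcal C}\ \p\big(\|\hat W-W^\circ\|>\varepsilon_n\big)\ge1/2 .
\]
\begin{itemize}
\item[\normalfont(a)] The class $\mathcal C$ consists of the models satisfying~\eqref{eq:A} with $\cL'_t=0$, and $\varepsilon_n=ca_n^{1-q}$.
\item[\normalfont(b)] For a given $\vartheta\in(0,p/4)$, the class $\mathcal C$ consists of the models in which $Y$ is a martingale with symmetric generators satisfying $\|\cL_t\|_p\le K$ and $\|\cL_t-\cL_s\|_p\le K|t-s|^\vartheta$, and $\varepsilon_n=n^{c-(2-p)/4}$.
\end{itemize}
\end{theorem}

By (a), the rate~\eqref{eq:rate} is minimax optimal, including its logarithm, whenever $q\ge p/2$. Moreover, every procedure loses a power of $n$ against $a_n^{1-p/2}$ if the unrestricted jumps have activity above $p/2$. By (b), the same happens if the H\"older exponent is below $p/4$.

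\subsection{Stable-like jumps}
For $\alpha\in(0,2)\setminus\{1\}$, let $\cL^+$ generate the strictly $\alpha$-stable process with L\'evy measure $\alpha y^{-1-\alpha}\1{y>0}\D y$, and let $\cL^-$ generate its negative.

\begin{theorem}\label{thm:stable}
Assume~\eqref{eq:A} with $p=\alpha$, $q<\alpha/2$ and $\cL'_t=c^+_t\cL^++c^-_t\cL^-$, where $c^\pm\ge0$ are bounded, adapted and c\`adl\`ag, and $\e|c^\pm_t-c^\pm_s|\le K|t-s|^\theta$. Put $C^\pm_t=\int_0^tc^\pm_s\D s$.
\begin{itemize}
\item[\normalfont(a)] In supremum norm, $r_n^{\alpha-1}E^\n\cip(C^+-C^-)^\circ/(1-\alpha)$.
\item[\normalfont(b)] On the event that $c^+-c^-$ is constant on $[0,1)$ but $c^+$ is not, in supremum norm,
\[
(2-\alpha)(\log n)\,r_n^{\alpha-1}E^\n\cip\log(C_1^-/C_1^+)\,(C^+)^\circ .
\]
\item[\normalfont(c)] Let $\tilde W$ be a standard Brownian motion independent of the original space, and let $V=2(C^++C^-)/(2-\alpha)$. Then, stably in law in $\mathcal D[0,1]$,
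\[
r_n^{\alpha/2-1}\big(E^\n-B^\n\big)\to\big(\tilde W_{V_t}-t\tilde W_{V_1}\big)_{t\in[0,1]}.
\]
Here $B^\n=0$ on the event $\Omega_0$ that, on $[0,1)$, either $c^+=c^-$ or both $c^\pm$ are constant.
\end{itemize}
Consequently, $\|E^\n\|=\Oh_\p(a_n^{1-\alpha/2})$ if and only if $\p(\Omega_0)=1$. For $\alpha>1$ this is also equivalent to $\|E^\n\|\cip0$.
\end{theorem}

For example, let $\Lambda$ be a spectrally positive $\alpha$-stable martingale with $\alpha>1$, independent of $W$. For the martingale $Y_t=\int_0^t(1+s)\D\Lambda_s$, the error grows like $(n/\log n)^{(\alpha-1)/2}$.

\subsection{Extensions}
\subsubsection{A condition on the increments}
The next result does not need $Y$ to be a semimartingale.

\begin{prop}\label{prop:discrete}
Let $Y$ be any process. Suppose that for each $n$ there are $\F_{i/n}$-measurable variables $y_i$ which, given $\F_{(i-1)/n}$, are symmetric and independent of $\Delta_i^nW$. If $\sum_i\e(y_i^2\wedge1)$ is bounded in $n$ and $v_n=\sum_i\e(y_i^2\wedge a_n^2)\to0$, then
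\[
\|E^\n\|=\Oh_\p\Big(\sqrt{v_n}+\sum_{i\le n}\e\big(|\Delta_i^nY-y_i|\wedge a_n\big)+n^{-1/2}\log^4n\Big).
\]
\end{prop}

When $y_i=\Delta_i^nY$ and $p>0$, the limit in~\eqref{eq:GI} thus follows from $n^{1-p/2}v_n\to0$. This is the moment condition that \cite[\S2.2.2]{GI} uses together with exchangeability.

The proposition also gives consistency at activity $2$. Let $Y=\int H\,\D\Lambda$, where $\Lambda$ is any symmetric pure-jump $(\F_t)$-L\'evy process, and $H$ is bounded and predictable with $\e|H_t-H_s|^2=\Oh(|t-s|)$. Let $\Lambda'$ consist of the jumps of $\Lambda$ smaller than $a_n^{1/4}$ in modulus. Then $s_n=\e(\Lambda'_1)^2\to0$, and the other jumps have intensity $\Oh(a_n^{-1/2})$. Take $y_i=H_{(i-1)/n}\Delta_i^n\Lambda'$. By It\^o's isometry the bound is $\Oh_\p(\sqrt{s_n}+\sqrt{a_n})$, so $\|E^\n\|\cip0$.

\subsubsection{Drift}
Apart from uniformity, Theorems~\ref{thm:main} and~\ref{thm:stable} remain true for $W=W^0+\int_0^\cdot f_s\D s$, where $W^0$ is an $(\F_t)$-Brownian motion and $f$ is predictable with $\int_0^1f_s^2\D s<\infty$. As in~\cite{GI}, we change the measure. Set $f$ to zero once the stochastic exponential of $-\int f\,\D W^0$ reaches $N$; this alters $W$ with probability at most $1/N$. Under the resulting equivalent measure, $W$ is a Brownian motion, $Y$ keeps its characteristics, and \eqref{eq:A} holds with $NK$ in place of $K$.

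\subsubsection{Deterministic scores}
All results hold for the scores $\Phi^{-1}(j/(n+1))$ of~\cite{Bor}. These sum to zero and satisfy~\eqref{eq:spacing} and $\max_j|Z'_{(j)}|\le2\sqrt{\log n}$, and the proofs need nothing else.

\section{An expansion for rank sums}\label{sec:rank}
For independent observations, linear rank statistics are classically reduced to sums by the methods of Chernoff and Savage~\cite{CS} and H\'ajek~\cite{Haj}. We need such a reduction for adapted observations, with a remainder far below $\sqrt n$.

In this section $\tilde S_1,\ldots,\tilde S_n$ are adapted to a discrete filtration, and $\mu_i$ is the conditional law of $\tilde S_i$ given the past. Each $\mu_i$ is assumed to be the convolution of $\gamma$ with some random law. Define $F$ as in~\eqref{eq:bias}, and put
\[
L=\sqrt{\log n},\qquad m=\sum_{i\le n}\mu_i,\qquad M_k=\sum_{i\le k}(\delta_{\tilde S_i}-\mu_i),\qquad e_{ki}=\1{i\le k}-\frac kn .
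\]
We write $\|\nu\|_{\rm TV}=|\nu|(\R)$ for a signed measure $\nu$.

\begin{prop}\label{prop:rank}
For $K\ge1$ and $\delta>0$ there are $C$ and $n_0$ with the following property. Let $n\ge n_0$, $A\in[1,n/4]$, and define $\ell\ge0$ by $n\ov\Phi(\ell)=2A$. Outside an event of probability at most $\delta$, the conditions
\begin{equation}\label{eq:cond}
\sum_{i\le n}\|\mu_i-\gamma\|_{\rm TV}\le A,\qquad m(\{|x|\ge y\})\le Kn/y^2\quad\text{for }1\le y\le\sqrt n
\end{equation}
imply that, for all $k\le n$ and all real $S_1,\ldots,S_n$ with ranks $R_1,\ldots,R_n$,
\[
\Big|\sum_{i\le n}e_{ki}\big(Z'_{(R_i)}-\chi_\ell(\tilde S_i)+\mu_i(\chi_\ell)\big)-\sum_{i\le k}\mu_i(\Phi^{-1}\circ F)\Big|
\le C\Big(\sqrt A+L^8+\sum_{i\le n}|S_i-\tilde S_i|\wedge L\Big).
\]
\end{prop}

Throughout the section $n$ is large, and the constants in $\lesssim$ and $\asymp$ depend only on $K$ and $\delta$.

\subsection{Preparatory results}
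Define the increasing concave function
\[
\omega(v)=\sqrt{v\log(\mathrm en/v)}+\log n,\qquad v\in[0,n].
\]
The first lemma combines an exponential martingale bound with chaining. This is a standard technique; compare~\cite{Wu}.

\begin{lemma}\label{lem:osc}
Outside an event of probability at most $\delta/3$, the second condition in~\eqref{eq:cond} implies $\max_k|M_k(I)|\lesssim\omega(m(I))$ for all $I=(x,y]$ with $-\infty\le x<y\le\infty$.
\end{lemma}

\begin{proof}
Let $j_1$ be the largest integer with $(j_1+1)4^{j_1}\le n$, so that $n4^{-j_1}\asymp\log n$. For $0\le j\le j_1$ put
\[
\mathbb G_j=\big(4^{-j}\mathbb Z\cap[-2^j,2^j]\big)\cup\{\pm\infty\},\qquad\eta_j=\sqrt{(j+1)4^j/n}\le1 .
\]
The grids are nested. The densities of the $\mu_i$ are at most $1$, so under~\eqref{eq:cond} each cell of $\mathbb G_j$ has $m$-mass at most $Kn4^{-j}$.

For fixed $I$ and $|\eta|\le1$, the sequence $\exp(\eta M_k(I)-\eta^2\sum_{i\le k}\mu_i(I))$ is a supermartingale. There are $\Oh(64^j)$ intervals with endpoints in $\mathbb G_j$. By the maximal inequality and a union bound, there is $C$ such that, with probability at least $1-\delta/3$,
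\[
\max_k|M_k(I)|\le\eta_jm(I)+C(j+1)/\eta_j
\]
for all $j\le j_1$ and all these intervals. If $m(I)\lesssim n4^{-j}$, the right side is $\lesssim\sqrt{(j+1)n4^{-j}}$.

For a general $I$, let $j_0\le j_1$ be maximal with $n4^{-j_0}\ge m(I)$. Round both endpoints down to $\mathbb G_j$ to get $I_j$. Then $m(I_{j_0})\lesssim n4^{-j_0}$. Passing from $I_j$ to $I_{j+1}$ adds one interval and subtracts another. Each has endpoints in $\mathbb G_{j+1}$ and lies in a cell of $\mathbb G_j$. Passing from $I_{j_1}$ to $I$ involves two intervals, each in a cell $I'$ of $\mathbb G_{j_1}$. Each of these contributes at most $|M_k(I')|+m(I')\lesssim\log n$. Hence
\[
|M_k(I)|\lesssim\sum_{j\ge j_0}\sqrt{(j+1)n4^{-j}}+\log n\lesssim\omega(m(I)).\qedhere
\]
\end{proof}

The lemma also applies to the normal sample, and $\max_j|Z'_{(j)}|\le2L$ with probability tending to one. For the rest of the section we assume these bounds and~\eqref{eq:cond}. The remaining arguments are deterministic.

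Put $u_j=nF(\tilde S_{(j)})$, $u'_j=n\Phi(Z'_{(j)})$ and $j^*=j\wedge(n+1-j)$. Almost surely the $\tilde S_i$ have no ties. If an interval contains $N$ of them and has $m$-mass $v$, then $|N-v|\lesssim\omega(v)$. This gives $v\lesssim N+\log n$, and so $\omega(v)\lesssim\omega(N)$. Therefore
\begin{equation}\label{eq:spacing}
|u_j-j|\lesssim\omega(j^*),\qquad|u_j-u_i-(j-i)|\lesssim\omega(|j-i|),\qquad\text{and likewise for }u'.
\end{equation}
Call $j$ \emph{central} if $j^*\ge L^4$. Then $\omega(j^*)\lesssim j^*/L$. With $u^*=u\wedge(n-u)$, Mills' ratio shows that $Q(u)=\Phi^{-1}(u/n)$ satisfies
\begin{equation}\label{eq:Q}
Q'(u)\asymp\frac1{u^*\sqrt{\log(\mathrm en/u^*)}},\qquad|Q''(u)|\lesssim(u^*)^{-2}.
\end{equation}

Finally, let
\[
T=\chi_{2L}\circ\Phi^{-1}\circ F.
\]
For central $j$ we have $T(\tilde S_{(j)})=Q(u_j)$ and $Z'_{(j)}=Q(u'_j)$. Moreover, $0\le T'\le1$, a known effect of Gaussian smoothing (cf.~\cite{BL}). Indeed, $F$ is a mixture of translates of $\Phi$ and $\varphi\circ\Phi^{-1}$ is concave, so $F'\le\varphi(\Phi^{-1}(F))$ by Jensen's inequality.

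Let $\tilde R_i$ be the rank of $\tilde S_i$. The next result is a relative of the permutation lemma in~\cite{GI}.

\begin{lemma}\label{lem:stab}
We have $\sum_i|Z'_{(R_i)}-Z'_{(\tilde R_i)}|\lesssim L^7+\sum_i|S_i-\tilde S_i|\wedge L$.
\end{lemma}

\begin{proof}
Put $t_j=T(\tilde S_{(j)})$. Divide the range of central ranks into adjacent blocks $[a,b]$ with $L^3\le b-a\le3L^3$. Since $\omega(3L^3)=o(L^3)$, \eqref{eq:spacing} gives $u_b-u_a\asymp u'_b-u'_a\asymp L^3$. All four points lie within $o(a^*)$ of $a$. Hence, by~\eqref{eq:Q},
\[
Z'_{(b)}-Z'_{(a)}\asymp t_b-t_a\lesssim L^3/a^* .
\]
For central $i<j$, sum over the blocks inside $[i,j]$ and add the at most two boundary blocks. This yields
\[
|Z'_{(j)}-Z'_{(i)}|\lesssim|t_j-t_i|+L^5(1/i^*+1/j^*).
\]
The same bound holds if $i$ or $j$ is not central, because its left side is at most $4L$. Now $\sum_j1/j^*\lesssim L^2$. Also, sorting two vectors does not increase their $\ell^1$ distance, so
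\[
\sum_i|t_{R_i}-t_{\tilde R_i}|\le\sum_i|t_{R_i}-T(S_i)|+\sum_i|T(S_i)-T(\tilde S_i)|\le2\sum_i|T(S_i)-T(\tilde S_i)|.
\]
It remains to use $|T(x)-T(y)|\le|x-y|\wedge4L$.
\end{proof}

\begin{lemma}\label{lem:score}
We have $\max_k|\sum_ie_{ki}(Z'_{(\tilde R_i)}-T(\tilde S_i))|\lesssim\sqrt A+L^8$.
\end{lemma}

\begin{proof}
Fix $k$. Put $d_j=Z'_{(j)}-T(\tilde S_{(j)})$ and $I_j=(\tilde S_{(j-1)},\tilde S_{(j)}]$, where $\tilde S_{(0)}=-\infty$. The sum equals $\sum_jd_j(e'_j+e''_j)$, with
\[
e'_j=\big(M_k-\tfrac knM_n\big)(I_j),\qquad e''_j=\sum_ie_{ki}\mu_i(I_j)=\sum_ie_{ki}(\mu_i-\gamma)(I_j).
\]
The non-central ranks contribute $\Oh(L^5)$. Split the central ranks into $\Oh(L^2)$ intervals $\cI$ on which $r\le j^*<2r$. Here $r\in\{L^4,2L^4,4L^4,\ldots\}$, and each $r$ is used at most twice. For $j\in\cI$ write
\[
d_j=(u'_j-u_j)\int_0^1Q'\big(u_j+s(u'_j-u_j)\big)\D s .
\]
For distinct $i,j\in\cI$ and $h=|i-j|$, the bounds \eqref{eq:spacing} and \eqref{eq:Q} give
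\begin{equation}\label{eq:d}
|d_j|\lesssim r^{-1/2},\qquad|d_i-d_j|\lesssim\frac{\omega(h)}r+\frac{\omega(r)(h+L^2)}{r^2}\lesssim\frac{L^2\sqrt h}r .
\end{equation}

The first expression for $e''_j$ shows that $\sum_{\cI}|e''_j|\le\sum_{\cI}m(I_j)\lesssim r$. The second bounds the same sum by $A$. So the terms $d_je''_j$ contribute $\lesssim\sum_rr^{-1/2}(r\wedge A)\lesssim\sqrt A$.

For the terms $d_je'_j$ we use the bisection argument familiar from Young integration~\cite{You}. For each subinterval $\cI'\subset\cI$, Lemma~\ref{lem:osc} and \eqref{eq:spacing} give $|\sum_{\cI'}e'_j|\lesssim L^2\sqrt{|\cI'|}$. Put $\Sigma(\cI')=\sum_{\cI'}e'_j(d_j-d_{\min\cI'})$. If $\cI'$ is cut into a left half $\cI_1$ and a right half $\cI_2$, then by~\eqref{eq:d}
\[
|\Sigma(\cI')-\Sigma(\cI_1)-\Sigma(\cI_2)|=|d_{\min\cI_2}-d_{\min\cI_1}|\,\Big|\sum_{\cI_2}e'_j\Big|\lesssim L^4|\cI'|/r .
\]
Starting from $\cI$, each generation of cuts contributes $\Oh(L^4)$. After $\Oh(L^2)$ generations we reach singletons, on which $\Sigma$ vanishes. Thus $|\Sigma(\cI)|\lesssim L^6$. Also $|d_{\min\cI}\sum_\cI e'_j|\lesssim L^2$. Summing over $\cI$ gives $\Oh(L^8)$.
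\end{proof}

\begin{lemma}\label{lem:clip}
We have $\max_k|M_k(T-\chi_\ell)|\lesssim\sqrt A+L^3$.
\end{lemma}

\begin{proof}
Put $g=T-\chi_\ell$, $w(x)=n\ov\Phi(|x|)$ and $v=n(F\wedge(1-F))$. Then $|v-w|\le A$, and Mills' ratio gives
\[
|w'(x)|=n\varphi(x)\asymp(1+|x|)w(x),\qquad\sqrt{w\log(\mathrm en/w)}\asymp|w'|w^{-1/2}.
\]
We have $M_k(g)=\int M_k(x,\infty)g'(x)\D x$, and $\int|g'|\lesssim L$ since $\ell\le2L$. By Lemma~\ref{lem:osc} it suffices to show that
\[
\int\sqrt{v\log(\mathrm en/v)}\,|g'|\,\D x\lesssim\sqrt A .
\]

For $|x|>\ell$ we have $g'=T'$, and $v(x)=w(T(x))\le3A$ wherever $T'(x)\ne0$. The substitution $z=T(x)$ bounds this part by a multiple of $\int_{\{w\le3A\}}|w'|w^{-1/2}\D z\lesssim\sqrt A$.

For $|x|<\ell$ we have $w\ge2A$. Hence $v/w\in[1/2,3/2]$ and $v\ge1$, so $T=\Phi^{-1}\circ F$ there. The function $\varphi\circ\Phi^{-1}$ is concave and increasing on $[0,1/2]$ and vanishes at $0$. Therefore $\varphi(T)/\varphi$ lies between $1$ and $v/w$, and
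\[
|g'|=\Big|\frac{F'}{\varphi(T)}-1\Big|\lesssim\frac{n|F'-\varphi|}{|w'|}+\frac Aw .
\]
This part of the integral is thus at most a multiple of
\[
\int_{-\ell}^\ell n|F'-\varphi|\,w^{-1/2}\D x+A\int_{-\ell}^\ell|w'|w^{-3/2}\D x\lesssim\sqrt A ,
\]
where we used $\int n|F'-\varphi|\le A$ and $w\ge2A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rank}}
By Lemmas~\ref{lem:stab} and~\ref{lem:score} we may replace $\sum_ie_{ki}Z'_{(R_i)}$ by
\[
\sum_ie_{ki}T(\tilde S_i)=\big(M_k-\tfrac knM_n\big)(T)+\sum_ie_{ki}\mu_i(T).
\]
In the first term on the right, Lemma~\ref{lem:clip} allows us to replace $T$ by $\chi_\ell$. For the second, note that $\Phi^{-1}\circ F$ maps $m$ to $n\gamma$. Hence $m(T)=0$ and
\begin{equation}\label{eq:trunc}
\Big|\sum_ie_{ki}\mu_i(T)-\sum_{i\le k}\mu_i(\Phi^{-1}\circ F)\Big|\le n\int(|z|-2L)^+\gamma(\D z)\le1 .
\end{equation}
This proves the proposition.\qed

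\section{Some estimates for It\^o semimartingales}
We now assume~\eqref{eq:A} and return to the laws $\mu_i$ in~\eqref{eq:bias}. Constants depend only on $p,q,K$, and $(P_h)$ is the Brownian semigroup. Put
\[
S_i=\sqrt n\Delta_i^nX,\qquad Z_i=\sqrt n\Delta_i^nW,\qquad\lambda=n^{p/2-1},\qquad A=2Kn\lambda,
\]
and let $n\ov\Phi(\ell)=2A$. Then $\ell^2=(2-p)\log n+\Oh(\log\log n)$, so $|\ell-\sqrt n\,r_n|\le1$ for large $n$.

We shall use the test function $\psi(x)=1-\mathrm e^{-x^2}\asymp x^2\wedge1$. Since $\|\cL_t\|_p\le2K$, applying $\cL_t$ to $\psi(\cdot/r)$ at zero gives
\begin{equation}\label{eq:v}
\int(y^2\wedge r^2)\Pi_t(\D y)\lesssim r^{2-p},\qquad r\in(0,1].
\end{equation}

\begin{lemma}\label{lem:couple}
The laws $\mu_i$ satisfy~\eqref{eq:cond}, with a larger $K$ in the second condition. On an extension of the space there are variables $\tilde S_i$ with conditional laws $\mu_i$ such that
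\[
\e\sum_{i\le n}|S_i-\tilde S_i|\wedge L\lesssim\sqrt n\,a_n^{1-q}.
\]
The discrete filtration is $(\F_{i/n})$, enlarged by one independent uniform variable at each step.
\end{lemma}

\begin{proof}
If $\|f\|\le1$, then $\|(P_1f)''\|\le1$. Dynkin's formula for $Y'$ and the function $P_1f(\sqrt n\,\cdot)$, with $r=n^{-1/2}$, gives $|\mu_i(f)-\gamma(f)|\le2K\lambda$. For $1\le y\le\sqrt n$, the same formula for $\psi(\sqrt n\,\cdot/y)$ bounds the probability of $\{\sqrt n|Y'_{1/n}|\ge y/2\}$ by a multiple of $\lambda y^{-p}\le y^{-2}$. This proves~\eqref{eq:cond}.

Next, let $g$ be $1$-Lipschitz with $\|g\|\le a_n$, and let $0<h\le1/n$. Put $\rho_j=2^j\sqrt h$ and choose $N\ge0$ with $\rho_N\in(a_n/2,a_n]$. Then $P_hg=\sum_{j=0}^Ng_j$, where $g_j=P_{\rho_j^2}g-P_{\rho_{j+1}^2}g$ for $j<N$ and $g_N=P_{\rho_N^2}g$. We have $\|g_j\|+\rho_j^2\|g_j''\|\lesssim\rho_j$. Since $q<1$, any operator $\cK$ satisfies
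\begin{equation}\label{eq:dyadic}
\|\cK P_hg\|\lesssim\|\cK\|_{p'}\sum_{j=0}^N\rho_j^{1-p'}\lesssim\|\cK\|_{p'}\,h^{-(p'-q)/2}a_n^{1-q},\qquad p'\in\{p,q\}.
\end{equation}

Let $s=(i-1)/n$ and $t=i/n$, and let $(P'_h)$ be the semigroup generated by $\cL'_s$. Take a $1$-Lipschitz $f\in C_b^\infty$ with $\|f\|\le a_n$, and put $f_u=P_{t-u}P'_{t-u}f$. These functions are $\F_s$-measurable, so It\^o's formula gives
\[
\e[f(X_t-X_s)\mid\F_s]-f_s(0)=\e\Big[\int_s^t(\cL_u-\cL'_s)f_u(X_u-X_s)\,\D u\Bigm|\F_s\Big].
\]
Here $f_s(0)=\mu_i(f(\cdot/\sqrt n))$. Apply~\eqref{eq:dyadic} with $g=P'_{t-u}f$ to the operators $\cL_u-\cL'_u$ and $\cL'_u-\cL'_s$. The right side is then bounded in modulus by a multiple of
\[
a_n^{1-q}\int_s^t\Big(1+(t-u)^{-\theta}\,\e\big[\|\cL'_u-\cL'_s\|_p\bigm|\F_s\big]\Big)\D u .
\]
This does not depend on $f$, and its expectation is $\lesssim a_n^{1-q}/n$ because $\theta<1$.

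A countable family of such $f$ suffices in the Kantorovich--Rubinstein duality for the metric $|x-y|\wedge a_n$. So the last display, multiplied by $\sqrt n$, bounds up to a constant the cost of coupling the conditional law of $S_i$ with $\mu_i$ in the metric $|x-y|\wedge L$. Optimal couplings can be chosen measurably in the marginals \cite[Thm~5.10 and Cor.~5.22]{Vil}. Using the $i$th uniform variable, we draw $\tilde S_i$ from this coupling given $\F_s$ and $S_i$.
\end{proof}

\begin{lemma}\label{lem:mart}
For large $n$ we have $\e\big(\chi_\ell(S_i)-Z_i-\sqrt n\Delta_i^nJ^\n\big)^2\lesssim\lambda$.
\end{lemma}

\begin{proof}
For $u\in[0,1]$ let $U(u)=\sqrt n(Y_{(i-1+u)/n}-Y_{(i-1)/n})$, and define $Z(u)$ from $W$ in the same way. Let $\mathcal A_u$, $\nu_u$ and $\tilde{\mathcal N}$ be the generator, jump kernel and compensated jump measure of $U$. Then $\|\mathcal A_uf\|\lesssim\lambda(\|f\|+\|f''\|)$, and $\int(y^2\wedge1)\nu_u(\D y)\lesssim\lambda$ by~\eqref{eq:v}. Since $[Z,U]=0$, It\^o's formula gives
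\begin{equation}\label{eq:psi}
\e\psi(U(u))\lesssim\lambda,\qquad
\e\big[Z(1)^2\psi(U(1))\big]=\int_0^1\e\big[\psi(U(u))+Z(u)^2\mathcal A_u\psi(U(u))\big]\D u\lesssim\lambda .
\end{equation}

Let $f=P_1\chi_\ell$. It is odd and $1$-Lipschitz, with $\|f\|\le\ell$, $\|f''\|\le1$ and $\|f-\chi_\ell\|\le1$. Hence
\[
|\chi_\ell(z+x)-z-f(x)|\le(|z|-\ell)^++\min\{2|x|,\,2|z|+1\}.
\]
The square of the minimum is $\lesssim(1+z^2)\psi(x)$. Also $\e((|Z_i|-\ell)^+)^2\lesssim\ov\Phi(\ell)\lesssim\lambda$. By~\eqref{eq:psi} we may therefore replace $\chi_\ell(S_i)-Z_i$ by
\[
f(U(1))=\int_0^1\mathcal A_uf(U(u))\D u+\int_0^1\!\!\int\big(f(U(u-)+y)-f(U(u-))\big)\tilde{\mathcal N}(\D u,\D y).
\]
The first integral has square $\lesssim\lambda^2\ell^2\lesssim\lambda$. For the second we use
\[
|f(x+y)-f(x)-\chi_{\sqrt nr_n}(y)|^2\le\min\{2|y|,\,2|x|+2,\,4\ell\}^2\lesssim(y^2\wedge1)(1+\ell^2\psi(x)).
\]
By the isometry and~\eqref{eq:psi}, its mean square distance from $\sqrt n\Delta_i^nJ^\n$ is $\lesssim\lambda(1+\ell^2\lambda)\lesssim\lambda$.
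\end{proof}

\section{Proofs of the main results}
Between grid points $W$ oscillates by $\Oh_\p(a_n)$. This is below all the stated remainders, so it suffices to consider $t=k/n$. At these times
\[
\sqrt n\,E^\n_{k/n}=\sum_{i\le n}e_{ki}\big(Z'_{(R_i)}-Z_i\big).
\]

\subsection{Convergence results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on $J^\n$ follows from~\eqref{eq:v} and Doob's inequality. Proposition~\ref{prop:rank} and Lemma~\ref{lem:couple} give, uniformly in $k$,
\[
\sqrt n\big(E^\n_{k/n}-B^\n_{k/n}\big)=\sum_ie_{ki}\big(\chi_\ell(\tilde S_i)-\mu_i(\chi_\ell)-Z_i\big)+\Oh_\p\big(n^{p/4}+\sqrt n\,a_n^{1-q}\big).
\]
Replace $\chi_\ell(\tilde S_i)-\mu_i(\chi_\ell)$ by $\chi_\ell(S_i)-\e[\chi_\ell(S_i)\mid\F_{(i-1)/n}]$. By Lemma~\ref{lem:couple}, the sum of the absolute changes has mean $\lesssim\sqrt n\,a_n^{1-q}$. The variables
\[
\chi_\ell(S_i)-\e[\chi_\ell(S_i)\mid\F_{(i-1)/n}]-Z_i-\sqrt n\Delta_i^nJ^\n
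\]
are the conditionally centred versions of those in Lemma~\ref{lem:mart}. By Doob's inequality their partial sums are uniformly $\Oh_\p(\sqrt{n\lambda})=\Oh_\p(n^{p/4})$. This proves~\eqref{eq:exp}, and no constant depends on the model except through $p,q,K$.

If the $\cL'_t$ are symmetric, then each $\mu_i$ is symmetric and $\Phi^{-1}\circ F$ is odd. If $\cL'_t$ is constant, then $\Phi^{-1}\circ F$ maps each $\mu_i$ to $\gamma$. In both cases every term in~\eqref{eq:bias} is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
Take $\tilde S_i=Z_i+\sqrt n\,y_i$. Its conditional law $\mu_i$ is the convolution of $\gamma$ with a symmetric law, so $\mu_i(\chi_\ell)=\mu_i(\Phi^{-1}\circ F)=0$. For $\|f\|\le1$ we have
\[
|P_1f(x)+P_1f(-x)-2P_1f(0)|\le4(x^2\wedge1),
\]
and hence $\e\sum_i\|\mu_i-\gamma\|_{\rm TV}\le2nv_n$. For $1\le y\le\sqrt n$, Chebyshev's inequality gives
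\[
m(\{|x|\ge y\})\le\frac{4n}{y^2}\Big(1+\sum_i\e[y_i^2\wedge1\mid\F_{(i-1)/n}]\Big).
\]
So \eqref{eq:cond} holds with probability at least $1-2\delta$ for $A=1+2nv_n/\delta$ and some $K$ depending on $\delta$. With the corresponding $\ell$, the martingale differences $\chi_\ell(\tilde S_i)-Z_i$ are bounded in modulus by $(|Z_i|-\ell)^++(\sqrt n|y_i|\wedge2\ell)$. Their total variance is $\lesssim A+nv_n$. Proposition~\ref{prop:rank} and Doob's inequality finish the proof.
\end{proof}

\subsection{Limit laws}
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Part (c). The proof of Theorem~\ref{thm:main} shows that $B^\n=0$ on $\Omega_0$. Since $q<\alpha/2$, the remainder in~\eqref{eq:exp} is $o_\p(r_n^{1-\alpha/2})$. Let $N^n$ be the martingale $r_n^{\alpha/2-1}J^\n$ without the rounding of time. Its jumps are bounded by $r_n^{\alpha/2}\to0$. By Jacod's theorem (\cite{Jac}, \cite[Thm~IX.7.3]{JS}), $N^n$ converges stably to $\tilde W_V$ provided that, for all $t$,
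\[
\langle N^n\rangle_t\cip V_t,\qquad\langle N^n,M\rangle_t\cip0\quad\text{for every bounded martingale }M.
\]
The limit is continuous, so the rounding of time is harmless.

If $h\in C_b^2$ equals $y^2$ near zero, then scaling and~\eqref{eq:A} give
\[
r^\alpha\int h(y/r)\Pi_t(\D y)=\cL'_th(0)+\Oh(r^{\alpha-q}).
\]
Squeeze $y^2\wedge1$ between such functions and use $\int_0^\infty(y^2\wedge1)\alpha y^{-1-\alpha}\D y=2/(2-\alpha)$. This proves the first condition, and shows that $\e(N_1^n)^2$ is bounded. As $N^n$ is purely discontinuous, for any $\eta>0$ we have
\[
\e|\langle N^n,M\rangle_t|\lesssim r_n^{\alpha/2}\,\e\sum_{s\le1}|\Delta M_s|\1{|\Delta M_s|>\eta}+\Big(\e\sum_{s\le1}|\Delta M_s|^2\1{|\Delta M_s|\le\eta}\Big)^{1/2}.
\]
Letting $n\to\infty$ and then $\eta\downarrow0$ proves the second condition.
\medskip

Parts (a) and (b). By Theorem~\ref{thm:main} it suffices to prove these with $B^\n$ in place of $E^\n$. Let
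\[
G(x)=(\cL^+\Phi)(-x)=\int_0^\infty\big(\varphi(y-x)-\varphi(x)\1{\alpha>1}\big)y^{-\alpha}\D y .
\]
This function is bounded. As $x\to\infty$,
\begin{equation}\label{eq:G}
G(x)=x^{-\alpha}(1+\Oh(x^{-2})),\qquad G(-x)=\Oh(\mathrm e^{-x^2/3}),\qquad\int_{-\infty}^xG\sim\frac{x^{1-\alpha}}{1-\alpha}.
\end{equation}
The first relation follows by expanding $y^{-\alpha}$ around $x$, and the second from the normal tails. For $\alpha>1$ the third uses $\int_\R G=0$, which holds by Fubini's theorem.

The law $\mu_i$ is the convolution of $\gamma$ with the time-one law generated by $\lambda\cL'_{(i-1)/n}$. Two applications of Dynkin's formula give, uniformly in $x$,
\[
\mu_i(x,\infty)=\ov\Phi(x)+\lambda\big(c^+_{(i-1)/n}G(x)-c^-_{(i-1)/n}G(-x)\big)+\Oh(\lambda^2).
\]
Let $z$ be the largest solution of $\ov\Phi(z)=\lambda z^{-\alpha}$, so that $z\sim\sqrt n\,r_n$. Write $\epsilon$ for any term that is $\Oh_\p(z^{-N})$ for all $N$, uniformly in the other variables. The Riemann sums of $c^\pm$ are within $\Oh_\p(n^{-\theta})$ of $C^\pm$. Hence
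\begin{equation}\label{eq:F}
1-F(x)=\ov\Phi(x)+\lambda\big(C_1^+G(x)-C_1^-G(-x)+\epsilon\big).
\end{equation}
Next use~\eqref{eq:trunc} together with $\mu_i(T)=-2L+\int\mu_i(x,\infty)\D T(x)$, $\sum_ie_{ki}=0$ and $\int\D T=4L$. We obtain
\begin{equation}\label{eq:B}
B^\n=n^{(\alpha-1)/2}\big(\kappa_+(C^+)^\circ-\kappa_-(C^-)^\circ+\epsilon\big),\qquad\kappa_\pm=\int G(\pm x)\,\D T(x).
\end{equation}
We claim that, on $\{C_1^\pm>0\}$,
\begin{equation}\label{eq:kappa}
\kappa_\pm=\int_{-\infty}^zG+z^{-\alpha-1}\big(1-\log C_1^\pm+o_\p(1)\big).
\end{equation}
By reflection it is enough to treat $\kappa_+$. Split its integral at $z_\pm=z\pm z^{-1/2}$. Both $\ov\Phi(z)/\ov\Phi(z_-)$ and $\ov\Phi(z_+)/\ov\Phi(z)$ are at most $\mathrm e^{-\sqrt z/2}$.

First, \eqref{eq:F} gives $T(\pm z_-)=\pm z_-+\epsilon$. Since $T'\le1$, we get $\int_{-z_-}^{z_-}|1-T'|=\epsilon$. With~\eqref{eq:G} this yields
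\[
\int_{-\infty}^{z_-}G\,\D T=\int_{-\infty}^{z_-}G+\epsilon .
\]
Second, $1-F(z_+)=(C_1^++o_\p(1))\ov\Phi(z)$, so Mills' ratio gives $T(z_+)=z-(\log C_1^++o_\p(1))/z$. On $[z_-,z_+]$ we have $G=z^{-\alpha}(1+\Oh(z^{-3/2}))$. Therefore
\[
\int_{z_-}^{z_+}G\,\D T=z^{-\alpha}\big(T(z_+)-z_-\big)+\Oh_\p(z^{-\alpha-2})=\int_{z_-}^zG-z^{-\alpha-1}\big(\log C_1^++o_\p(1)\big).
\]
Third, for $x\ge z_+$, \eqref{eq:F} reads $C_1^+G(x)=(1-F(x))/\lambda+\epsilon$. Substituting $y=T(x)$ gives
\[
C_1^+\int_{z_+}^\infty G\,\D T=\frac1\lambda\int_{T(z_+)}^{2L}\ov\Phi(y)\D y+\epsilon=z^{-\alpha-1}\big(C_1^++o_\p(1)\big).
\]
The three pieces add up to~\eqref{eq:kappa}.

If $C_1^\pm=0$, the corresponding term in~\eqref{eq:B} vanishes. So (a) follows from \eqref{eq:G}, \eqref{eq:B} and~\eqref{eq:kappa}. On the event in (b) we have $(C^+)^\circ=(C^-)^\circ$ and $C_1^\pm>0$. There
\[
\kappa_+-\kappa_-=z^{-\alpha-1}\big(\log(C_1^-/C_1^+)+o_\p(1)\big),
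\]
which proves (b).

Finally, outside $\Omega_0$ either the limit in (a) is non-zero, or (b) applies and has a non-zero limit. Together with (c), this gives the two equivalences.
\end{proof}

\subsection{Cases when every procedure fails}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use two-point arguments in which jumps are hidden in the Gaussian noise, as is done for volatility estimation in~\cite{JR}. Let $k=\lfloor n/2\rfloor$. We construct models $\p_0$ and $\p_1$, depending on $n$, under which the laws of the data have total variation distance tending to zero. We also find a statistic $\Theta$ and numbers $d_n\ne0$ such that
\[
(W^\circ_{k/n}-\Theta)/d_n\to j\quad\text{in $\p_j$-probability},\qquad j=0,1.
\]
An estimator within $|d_n|/3$ of $W^\circ_{k/n}$ would distinguish the models. So under one of them the error exceeds $|d_n|/3$ with probability at least $1/2-o(1)$.
\medskip

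Part (a). Fix $\eta>0$ with $\eta^2<1-q$. Under $\p_0$ let $Y=0$. Under $\p_1$ let $Y$ be independent of $W$ and jump by $\eta a_n$ at rate $a_n^{-q}/2$ during $[0,k/n]$. Then $\|\cL_t\|_q\le1$.

Each of the first $k$ grid cells contains a Poisson number of jumps with mean $\pi_n=a_n^{-q}/(2n)$. Replacing these by Bernoulli variables with the same mean costs $\Oh(n\pi_n^2)\to0$ in total variation. After this change, the law of $S_i$ has $\chi^2$-divergence $\pi_n^2(n^{\eta^2}-1)$ from $\gamma$. The increments are independent and these divergences sum to at most $n^{q-1+\eta^2}\to0$. Hence the total variation distance tends to zero.

Take $\Theta=X^\circ_{k/n}$. Then $W^\circ_{k/n}-\Theta=-Y^\circ_{k/n}$, and by the law of large numbers we may take $d_n=-\eta a_n^{1-q}/8$.
\medskip

Part (b). Fix $s\in(p,1+p/2)$ and small $\eta,\kappa>0$, and put
\[
H=n^\eta,\qquad\pi_n=\kappa n^{p/2-1}H^{-p},\qquad\tau=n^{-p/4}H^s .
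\]
For $\eta$ small enough,
\begin{equation}\label{eq:par}
\tau\le n^{-\vartheta},\qquad n\pi_n^2\tau^2\to0,\qquad n\pi_n\tau^2H^{-2}=\kappa H^{2s-p-2}\to0 .
\end{equation}
In both models $Y$ is the sum of its jumps, whose sizes are independent with law $N(0,H^2/n)$. Under $\p_0$ they arrive at rate $n\pi_n$. To define $\p_1$, let $\zeta_i$ be the sign of the increment of $W$ over the first half of the $i$th cell. Let $g$ be a Lipschitz function on $\R$, supported in $[1/2,1]$, with $\int g=1$. In each cell $i\le k$, change the rate to
\[
n\pi_n\big(1+\tau\zeta_i\,g(nt-i+1)\big).
\]
This rate is continuous, adapted and, for large $n$, positive. In both models $Y$ is a martingale with symmetric generators. Under $\p_0$ we have $\|\cL_t\|_p\le2n\pi_n(H/\sqrt n)^p=2\kappa$. Over a time $h$, the factor multiplying $n\pi_n$ changes by $\lesssim\tau(nh)^\vartheta\le h^\vartheta$. So both models lie in $\mathcal C$ if $\kappa$ is small.

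We let the estimator also see the number $N_i$ of jumps in each cell. The pairs $(N_i,S_i)$ are independent, and their laws differ between the models only for $i\le k$. For such $i$ the likelihood ratio is $\e_0[D_i\mid N_i,S_i]$, where
\[
D_i=(1+\tau\zeta_i)^{N_i}\mathrm e^{-\pi_n\tau\zeta_i}=1+\tau\zeta_i\1{N_i=1}+D'_i .
\]
We have $|D'_i|\lesssim\pi_n\tau$ if $N_i\le1$, and $|D'_i|\lesssim\tau2^{N_i}$ otherwise. Thus $\e_0(D'_i)^2\lesssim\pi_n^2\tau^2$.

Under $\p_0$ and given $N_i=1$, the variable $S_i$ and the half-cell increment of $W$ are jointly normal, with correlation $\rho\le1/H$. If $\hat S_i$ is $S_i$ standardised, the conditional mean of $\zeta_i$ is $2\Phi(\rho\hat S_i/\sqrt{1-\rho^2})-1=\Oh(|\hat S_i|/H)$. So the $\chi^2$-divergence in each cell is $\lesssim\pi_n\tau^2H^{-2}+\pi_n^2\tau^2$. By~\eqref{eq:par} the total variation distance tends to zero.

Take $\Theta=n^{-1/2}\sum_ie_{ki}S_i\1{N_i=0}$. Then
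\[
\sqrt n\,(W^\circ_{k/n}-\Theta)=\sum_ie_{ki}Z_i\1{N_i\ge1}.
\]
In both models this sum has variance $\lesssim n\pi_n\lesssim n^{p/2}$. Its mean is zero under $\p_0$. Under $\p_1$ it is
\[
k(1-k/n)\,\mathrm e^{-\pi_n}\sinh(\pi_n\tau)\,\e[Z_1\zeta_1]\asymp n\pi_n\tau=\kappa n^{p/4}H^{s-p}.
\]
Hence we may take $d_n\asymp n^{\eta(s-p)-(2-p)/4}$, and any $c\in(0,\eta(s-p))$ will do.
\end{proof}

\end{document}
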